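\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Sec}{\mathcal{S}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{Polynomial trace reconstruction for sparse\\ and piecewise periodic strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trace reconstruction asks for an unknown $n$-bit string, given independent copies from which bits have been deleted at random. At a constant deletion rate, it is now known that quasipolynomially many traces suffice in the worst case and that polynomially many do not. We ask which strings are responsible for the superpolynomial cost.

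We show that every string with $k$ ones can be reconstructed from $n^{O(1)}\exp((\log k)^{O(1)})$ traces, wherever the ones are placed. This is polynomial for $k$ up to $\exp((\log n)^c)$, whereas the earlier bound of Krishnamurthy, Mazumdar, McGregor and Pal is polynomial for $k=O(\log n)$. The same result holds for strings with $k$ runs, and for periodic strings of short period with $k$ defects.

These are cases of a more general theorem. Suppose that every substring of length $L$ can be cut into at most $L^{1/2-\eps}$ pieces, each of period at most $S$. Then at retention probability $\rho$, the string can be reconstructed from $n^C\exp((\rho^{-1}\log S)^C)$ traces, where $C$ depends only on $\eps$.

The proof follows the multiscale approach of Burudgunte, Valiant and Wang, in which each change of scale raises the distinguishing signal to a constant power. We show that the end of a periodic stretch supplies a cheap reference signal, with which a change of scale costs little more than a polynomial factor.
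\end{abstract}

\section{Introduction}

Let $x\in\{0,1\}^n$. A \emph{trace} of $x$ is obtained by keeping each bit independently with a known \emph{retention probability} $\rho$ and concatenating the kept bits. In the \emph{trace reconstruction problem} one receives independent traces of an unknown $x$ and must output $x$ with high probability.

For two decades the main question was whether polynomially many traces suffice when $\rho$ is constant. The answer has recently turned out to be no. The natural next question is what a hard string must look like. Long periodic stretches are the obvious suspect. Inside such a stretch a trace loses track of its position, and the classical lower bounds are built on this effect.

We prove that long periodic stretches cannot by themselves make the cost superpolynomial. The stretches may be interrupted by polynomially many defects, provided no window of length $L$ holds nearly $\sqrt L$ of them.

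\subsection{Prior work}

The problem was brought to the algorithms community by Batu et al.~\cite{BKKM}. For constant $\rho$, Holenstein et al.~\cite{HMPW} showed that $\exp(\wt O(n^{1/2}))$ traces suffice. De, O'Donnell and Servedio~\cite{DOS} and Nazarov and Peres~\cite{NP} lowered this to $\exp(O(n^{1/3}))$, and proved that bound optimal for algorithms using only the means of single trace bits. Chase~\cite{ChaseU} reached $\exp(\wt O(n^{1/5}))$.

In 2026, Burudgunte, Valiant and Wang~\cite{BVW} proved the quasipolynomial bound $\exp(\rho^{-7/3}(\log n)^{O(1)})$. Preprints of OpenAI improve this to $\exp((\log n)^{3+o(1)})$ for constant $\rho$~\cite{OAIu}, give a quasipolynomial-time algorithm~\cite{OAIt}, and show that $n^{\Omega(\log\log n)}$ traces are necessary~\cite{OAIl}. The earlier polynomial lower bounds of Holden and Lyons~\cite{HL} and Chase~\cite{ChaseL} use alternating strings with a single defect.

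Polynomial upper bounds are known for several classes of strings. Chen et al.~\cite{CDLSS} obtained one for randomly perturbed strings, which have no long repeats. For strings with $k$ ones, Krishnamurthy et al.~\cite{KMMP} proved the bound $\exp(O(k^{1/3}\log^{2/3}n))$, which is polynomial when $k=O(\log n)$. For larger $k$, the polynomial bounds we know of assume that the ones are far apart. The required distance is $\Omega(k\log n)$ in~\cite{KMMP}. It is polylogarithmic in the work of Aamand, Liu and Narayanan~\cite{ALN}, who also need a small deletion rate.

\subsection{Our results}

\begin{theorem}[Sparse strings and strings with few runs]\label{thm:sparse}
There is an absolute constant $C$ such that the following holds for all $n,k\ge3$ and $0<\rho\le1$. Any $n$-bit string of the form
\[
x=u_1^{e_1}u_2^{e_2}\cdots u_r^{e_r},\qquad |u_1|+\dots+|u_r|\le k,
\]
can be reconstructed from $n^C\exp((\rho^{-1}\log k)^C)$ traces.
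\end{theorem}

Up to a constant factor in $k$, this covers strings with $k$ ones, strings with $k$ runs, and strings within edit distance $k$ of $0101\cdots$. No separation between the defects is assumed. The exponent of $n$ does not depend on $\rho$. For a small constant $c>0$, the bound is polynomial whenever $k\le\exp((\log n)^c)$ and $\rho\ge(\log n)^{-c}$.

The proof depends only on the local density of the defects, so their total number can be far larger.

\begin{definition}
A string is \emph{$(S,\eps)$-tame} if, for every $L$, each of its contiguous substrings of length $L$ can be cut into at most $L^{1/2-\eps}$ pieces, each having a period of at most $S$. A piece of length at most $S$ always qualifies.
\end{definition}

\begin{theorem}[General positive result]\label{thm:main}
For every $0<\eps\le1/10$ there is a constant $C$ such that the following holds for all $n,S\ge3$ and $0<\rho\le1$. If $x\in\{0,1\}^n$ is $(S,\eps)$-tame, then maximum likelihood over $\{0,1\}^n$ recovers $x$ with probability at least $99\%$ from
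\[
n^C\exp\big((\rho^{-1}\log S)^C\big)
\]
traces.
\end{theorem}

Theorem~\ref{thm:sparse} follows because its strings are $(k^3,1/10)$-tame. For another example, suppose every window of length $L$ contains at most $kL^{1/2-2\eps}$ ones. Such a string is $((3k)^{1/\eps},\eps)$-tame, so the polynomial bound extends to strings with nearly $\sqrt n$ ones, which may form clusters at every scale. The estimator does not need to know $S$ or $\eps$.

Every string is tame with $S=n$, so Theorem~\ref{thm:main} contains a quasipolynomial worst-case bound. For the same reason, the lower bound of~\cite{OAIl} shows that the dependence on $S$ cannot be made polynomial. A polynomial factor in $n$ is needed even for constant $S$~\cite{HL,ChaseL}.

Our results have two limits. They do not improve the best known bound for arbitrary strings. They also concern only the number of traces, and we give no efficient algorithm.

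\subsection{Our techniques}

Let $x$ and $y$ first differ at position $0$. As in~\cite{BVW}, we construct statistics that distinguish them at larger and larger scales $R$. A statistic $f$ assigns a value to each position of a string. It works at scale $R$ if the difference of its values on $x$ and $y$ has a component of size $e^{-E}$ at some frequency of order $1/R$. Once $R\ge n$, this component can be measured from traces.

To reach a larger scale, one multiplies Fourier components whose frequencies nearly cancel. In~\cite{BVW} all the factors come from $f$, so $E$ is multiplied by a sizeable constant at each of about $\log\log n$ steps. We use $f$ only once and take the other factors from a second statistic $g$, which we call a \emph{carrier}. The carrier need not distinguish $x$ from $y$. It needs only a spectrum that is non-negligible at most low frequencies. The cost of the carrier is then added to $E$, and $E$ itself grows by a factor that we can make as close to $1$ as we wish.

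A nonnegative sequence that starts after a long silence has such a spectrum, whatever it does later, because there is no cancellation at frequency zero. The end of a stretch of period $d$ provides such a sequence. We subtract a suitable statistic from its own shift by $d$ and take the squared modulus. The deletion channel lets us combine components of frequency $1/R$ across distances of nearly $R^2$, and the silence must last a little longer than $R$. This is the source of the exponent $1/2$ in the definition of tameness.

We take several ideas from~\cite{BVW}: the induction on scales, the simulation of independent traces from a single trace, the use of Jensen's inequality on sequences that start abruptly, and linearity tests on Fourier phases. The generating function behind Lemma~\ref{lem:calc}(c) is that of~\cite{DOS,NP}. What we add is the separation of the carrier from the signal and the construction of nonnegative carriers.

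\section{Preliminaries and terminology}\label{sec:prelim}

Logarithms are natural. We fix $0<\eps\le1/10$ and put
\[
\theta=\eps/4,\qquad \eta=\theta/2000,\qquad \Lambda=46/\eta.
\]
The letter $C$ denotes constants that depend only on $\eps$ and may change between occurrences. A constant $K\ge1$ is fixed in Lemma~\ref{lem:jensen}. A \emph{scale} is a real number $R\ge R_*$, where the constant $R_*$ is chosen last and is large enough for all the estimates below. For a scale $R$ we write
\[
R'=R^{1+\theta},\qquad \ell(R)=\frac{10}{\eta}\log R,\qquad
\Sec(R)=\{1/R+i\xi:|\xi|\le\Lambda/R\}.
\]
The Laplace transform of a bounded sequence $s$ is $\wh s(\lambda)=\sum_{t\ge0}s(t)e^{-\lambda t}$.

We regard an $n$-bit string as an element of $\{0,1\}^\Z$ by padding it with zeros on both sides. Two strings \emph{first differ at} $t_0$ if they differ there and agree at all $t<t_0$.

Let $\kappa_{w,m}$ be the distribution of a sum of $m$ independent uniform variables on $\{0,\dots,w-1\}$. Then $\sum_u\kappa_{w,m}(u)e^{\lambda u}=b_w(\lambda)^m$, where $b_w(\lambda)=\frac1w\sum_{j<w}e^{\lambda j}$. We have
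\begin{align}
|b_w(\sigma+i\xi)|&\le\min\Big\{e^{\sigma w},\frac5{w|\xi|}\Big\}
&&\text{if }0\le\sigma w\le\tfrac12,\ |\xi|\le\pi,\label{eq:boxup}\\
|b_w(-\lambda)|&\ge e^{-w|\lambda|}
&&\text{if }\operatorname{Re}\lambda\ge0,\ w|\lambda|\le\tfrac12.\label{eq:boxlow}
\end{align}
The first bound comes from summing the geometric series, and the second from $|e^{-\lambda j}-1|\le j|\lambda|$.

We use the following theorem, as did~\cite{DOS,NP}. The form for power series follows from the form for polynomials by rescaling and truncation.

\begin{theorem}[{\cite[Corollary 3.2]{BE}}]\label{thm:BE}
There is an absolute constant $C_1$ with the following property. Let $Q(z)$ be a power series whose coefficients have modulus at most $1$, with $|Q(0)|=1$. Then $\max_{|\xi|\le\alpha}|Q(re^{i\xi})|\ge e^{-C_1/\alpha}$ for all $0<r<1$ and $0<\alpha\le\pi$.
\end{theorem}

\section{Statistics of traces}

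\subsection{Products, filters and delays}

A \emph{signal} is a bounded complex function $f$ of a one-sided infinite string. For $x\in\{0,1\}^\Z$ we write $f_x(t)=f(x_t,x_{t-1},x_{t-2},\dots)$. Thus if $x$ and $y$ first differ at $t_0$, then $f_x(t)=f_y(t)$ for all $t<t_0$. We write $\kappa*f$ for the signal with values $\sum_{u\ge0}\kappa(u)f_x(t-u)$. Two signals are \emph{within $\tau$} of each other if they differ by at most $\tau$ on every string.

\begin{definition}
A signal $f$ is a \emph{statistic of rate $p\le1$, memory $M$ and norm $B$} if:
\begin{enumerate}
\item there is a measurable $\phi$ with $|\phi|\le B$ such that $f(v)$ is the expectation of $\phi$ on a trace of $v$ with retention probability $p$;
\item $|f(v)-f(v')|\le2Be^{-d/M}$ whenever $v$ and $v'$ share their first $d$ bits.
\end{enumerate}
\end{definition}

We may let $\phi$ use extra randomness, since this can be averaged out. All three parameters can be increased freely, the rate by deleting further bits. Conjugation preserves the parameters, and norms add under linear combinations and integrals.

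\begin{lemma}\label{lem:calc}
Let $f$ be a statistic of rate $p$, memory $M$ and norm $B$, and let $p+q\le1$.
\begin{enumerate}
\item[(a)] From one trace of rate $p+q$ we can simulate independent traces of rates $p$ and $q$, together with the relative order of their bits in the source.
\item[(b)] If $g$ has rate $q$, memory $M$ and norm $B'$, then $fg$ has rate $p+q$, memory $M$ and norm $2BB'$.
\item[(c)] If $2/M\le\sigma\le q/2$ and $\xi^2\le q\sigma/4$, then $\sum_{u\ge0}e^{-(\sigma+i\xi)u}f_x(t-u)$ defines a statistic of rate $p+q$, memory $M$ and norm $4B/\sigma$. With the bit $x_{t-u}$ in place of $f_x(t-u)$, it defines a statistic of rate $q$, memory $M$ and norm $4/\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), thin the trace to rate $p+q-pq$. Assign each remaining bit independently to the first trace only, the second only, or both, in the proportions $p(1-q):q(1-p):pq$. For (b), multiply the two estimators. The memory bound follows from the triangle inequality.

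For (c), call the bits of the second trace \emph{marks}, and define $z$ by $1-q+qz=e^{-\sigma-i\xi}$. Then
\[
|qz|^2=(e^{-\sigma}-1+q)^2+2e^{-\sigma}(1-q)(1-\cos\xi)\le(q-\sigma/2)^2+\xi^2\le(q-\sigma/4)^2.
\]
Let $\phi_k$ be the estimator of $f$ applied to the part of the first trace that lies at or beyond the $(k+1)$st mark. The estimator $q^{-1}\sum_{k\ge0}z^k\phi_k$ is bounded by $B/(q-q|z|)\le4B/\sigma$.

The bit at distance $u$ is marked with probability $q$, and the number of marks before it is $\mathrm{Bin}(u,q)$. Both are independent of the first trace. So the estimator has mean $\sum_u(1-q+qz)^uf_x(t-u)$, as required. For the memory bound,
\[
\sum_{u\ge0}e^{-\sigma u}\cdot2Be^{-(d-u)/M}\le2Be^{-d/M}\sum_{u\ge0}e^{-\sigma u/2}\le2\cdot\frac{4B}{\sigma}\,e^{-d/M}.
\]
For the last assertion, replace $\phi_k$ by the value of the marked bit.
\end{proof}

The next lemma says that a statistic smoothed at a scale just below $R$ can be delayed by almost $R^2$.

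\begin{lemma}\label{lem:delay}
Let $R$ be a scale, $m\ge\ell(R)$ an integer, $w=\lceil R^{1-\theta}\rceil$ and $\kappa=\kappa_{w,m}$. Let $f$ have rate $p\le 1-4R^{-\theta}$, memory $R^2$ and norm $B$. For every integer $0\le d\le mR^{2-6\theta}$, the signal with values $(\kappa*f)_x(t-d)$ is within $Be^{-(1-\eta)m}$ of a statistic of rate $p+4R^{-\theta}$, memory $R^2$ and norm $Be^{\eta m}$.
\end{lemma}

\begin{proof}
Put $\sigma=R^{-2+5\theta}$, $q=4R^{-\theta}$ and $\xi_0=R^{-1+2\theta}$, so that $\xi_0^2=q\sigma/4$. By Fourier inversion,
\[
(\kappa*f)_x(t-d)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{(\sigma+i\xi)d}\,b_w(\sigma+i\xi)^m\sum_{u\ge0}e^{-(\sigma+i\xi)u}f_x(t-u)\,d\xi.
\]
By Lemma~\ref{lem:calc}(c) and~\eqref{eq:boxup}, the range $|\xi|\le\xi_0$ contributes a statistic of rate $p+q$ and norm $4R^2Be^{\sigma(d+mw)}$. On the remaining range $|b_w(\sigma+i\xi)|\le5R^{-\theta}\le1/e$, so that range contributes at most $2R^2Be^{\sigma d-m}$. Finally, $\sigma(d+mw)\le\eta m/2$ and $4R^2\le e^{\eta m/2}$.
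\end{proof}

\subsection{Reduction to Laplace transforms}

\begin{definition}
Let $x,y\in\{0,1\}^\Z$ first differ at $t_0$. Let $R$ be a scale and $E\ge\ell(R)$. The pair is \emph{$(R,E,p)$-separated} if there is a statistic $f$ of rate $p$, memory $R^2$ and norm $1$ such that the sequence $D(t)=f_x(t_0+t)-f_y(t_0+t)$ satisfies
\[
|\wh D(\lambda)|\ge e^{-E}\quad\text{for some }\lambda\in\Sec(R).
\]
\end{definition}

\begin{proposition}\label{prop:tv}
If two $n$-bit strings are $(R,E,\rho/2)$-separated and $R\ge\max\{n,8\Lambda^2/\rho\}$, then their trace distributions have total variation distance at least $e^{-2E}$.
\end{proposition}

\begin{proof}
Index the strings from $0$, so that $0\le t_0<n$. Padding a trace with zeros on both sides gives a trace of the padded string, in which we know which bits came from negative positions.

Use the estimator from the proof of Lemma~\ref{lem:calc}(c), with $q=\rho/2$ and $\sigma+i\xi=\lambda$, but count the marks rightwards from position $0$. It is bounded by $4R$ and has mean $\sum_{t\ge0}e^{-\lambda t}f_x(t)$. The means for $x$ and $y$ differ by $|e^{-\lambda t_0}\wh D(\lambda)|\ge e^{-E-1}$. Hence the distance is at least $e^{-E-1}/(8R)\ge e^{-2E}$.
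\end{proof}

Theorem~\ref{thm:main} rests on two technical theorems. The first is a local form of the theorem of~\cite{BVW}. We prove it here because we need it in this form.

\begin{theorem}[Arbitrary pairs]\label{thm:generic}
Let $T\ge3$ and $0<p\le1$. Every pair of strings that has a first difference is $(R,E,p)$-separated for some $R,E$ with
\[
T\le R\le C(T/p)^C,\qquad E\le C(p^{-1}\log T)^C,\qquad R^{-\theta}\le p/4.
\]
\end{theorem}

The second gives a cheap change of scale. It multiplies $\log R$ by $1+\theta$, but multiplies $E$ by only $1+\theta/2$.

\begin{theorem}[Pairs with a nearby periodic stretch]\label{thm:cheap}
Let $x,y$ first differ at $0$ and be $(R,E,p)$-separated. Suppose $x$ has a period of at most $S$ on an interval of length at least $R^{1+2\theta}$ contained in $[-R^{2-6\theta},0)$.

Let $p_0\le p/16$ satisfy $p+8p_0\le1$. Let $Q_*$ and $E_*$ be the upper bounds on the scale and the exponent that Theorem~\ref{thm:generic} gives for $T=S$ and rate $p_0$. Put $G_0=2E_*+\ell(R)$. If
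\begin{equation}\label{eq:side}
R\ge Q_*^2\qquad\text{and}\qquad E+KG_0\le R^\theta/50,
\end{equation}
then the pair is $\big(R',\,(1+\theta/2)(E+KG_0),\,p+8p_0\big)$-separated.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorems~\ref{thm:generic} and~\ref{thm:cheap}]
Let $y\ne x$ be any $n$-bit string, and translate so that the first difference is at $0$. Put
\[
J=\Big\lceil\frac{\log\log n}{\log(1+\theta)}\Big\rceil,\qquad p_0=\frac{\rho}{100J},\qquad Y=\frac{\log S}{\rho},\qquad Z=\frac{SJ}{\rho}.
\]
Then $Q_*\le CZ^C$ and $E_*\le C(JY)^C$. Apply Theorem~\ref{thm:generic} with rate $\rho/4$ and $T=Z^A$, where $A$ is a large constant. The pair is $(R_0,E_0,\rho/4)$-separated, with $R_0\ge Z^A$ and $E_0\le C(AJY)^C$. Define
\[
R_{j+1}=R_j^{1+\theta},\qquad E_{j+1}=(1+\theta/2)\big(E_j+2KE_*+K\ell(R_j)\big).
\]
Summing two geometric series gives
\begin{equation}\label{eq:Ej}
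E_j\le C(1+\theta/2)^j(E_0+E_*)+C\log R_j.
\end{equation}

We check that Theorem~\ref{thm:cheap} applies at each scale $R=R_j$. Since $(1+\theta/2)^j\le\log R_j$ and $JY\le Z$, the quantity $E_j+KG_0$ is at most $C(AZ)^C\log R_j$. As $R_j\ge Z^A$ and $Z\ge3$, condition~\eqref{eq:side} holds for all $j$ once $A$ is large. The same choice gives $R_0\ge8\Lambda^2/\rho$.

For the periodic stretch, let $L=\lfloor R^{2-6\theta}\rfloor$. The window $[-L,0)$ consists of some padding followed by a substring of $x$. By tameness it can be cut into at most $L^{1/2-\eps}+1$ pieces of period at most $S$. One piece has length at least $L^{1/2+\eps}/2$. This exceeds $R^{1+2\theta}$, because $(2-6\theta)(1/2+\eps)\ge1+4\theta$.

Stop at the first $j$ with $R_j\ge n$. Then $j\le J$, so the rate stays at most $\rho/4+8Jp_0\le\rho/2$. Also $R_j\le\max\{R_0,n^2\}$, $\log R_0\le E_0$ and $(1+\theta/2)^J\le C(\log n)^{0.6}$. By~\eqref{eq:Ej} and Young's inequality,
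\[
E_j\le C(\log n)^{0.6}(JY)^C+C\log n\le C(\log n)^{0.7}Y^C+C\log n\le C\log n+Y^C.
\]
By Proposition~\ref{prop:tv}, the trace distributions of $x$ and $y$ have distance at least $\Delta=n^{-C}\exp(-Y^C)$.

Their Bhattacharyya coefficient is therefore at most $\sqrt{1-\Delta^2}$. Given $N$ traces of $x$, the likelihood of $y$ is at least that of $x$ with probability at most $e^{-N\Delta^2/2}$. A union bound over $y$ shows that $N=O(n/\Delta^2)$ traces suffice.
\end{proof}

\section{Changing scale with a carrier}

Both technical theorems follow from Lemma~\ref{lem:carrier} below. We first record what one large value of a Laplace transform implies closer to the imaginary axis. Throughout this section $R$ is a scale and
\[
\nu=1/R',\qquad \Theta=(\Lambda+1/\eta)/R,\qquad \Omega=[-\Theta,\Theta].
\]

\begin{lemma}\label{lem:jensen}
There is a constant $K\ge1$, depending only on $\eps$, with the following property. Let $|s(t)|\le2$ and $E\ge\ell(R)$, and suppose $|\wh s(\lambda)|\ge e^{-E}$ for some $\lambda\in\Sec(R)$. Then:
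\begin{enumerate}
\item[(a)] $|\wh s(\nu+i\xi)|\ge e^{-(1+3\eta)E}$ on a subset of $\Omega$ of measure at least $\eta/R$;
\item[(b)] $|\wh s(\nu+i\xi)|\ge e^{-KE/4}$ on all of $\Omega$ except a set of measure less than $\eta/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the half-plane $\operatorname{Re}\ge\nu$, the function $\wh s$ is analytic and bounded by $4R'\le e^{\eta E}$. Let $\mu$ be the harmonic measure of the boundary line seen from $\lambda$. It is the Cauchy distribution with center $\operatorname{Im}\lambda$ and width $1/R-\nu\in[1/(2R),1/R]$. So $\mu(\Omega)\ge1-\eta$, and on $\Omega$ the density of $\mu$ lies between $cR$ and $R$, for some $c=c(\eps)>0$.

Since $\log|\wh s|$ is subharmonic and bounded above, the nonnegative function $\eta E-\log|\wh s(\nu+i\xi)|$ has $\mu$-mean at most $(1+\eta)E$. By Markov's inequality it exceeds $(1+4\eta)E$ with probability at most $1-2\eta$, which gives (a). It exceeds $KE/4$ with probability at most $8/K$, which gives (b) when $K>8/(c\eta)$.
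\end{proof}

\begin{lemma}[Carrier lemma]\label{lem:carrier}
Let $x,y$ first differ at $0$ and be $(R,E,p)$-separated. Let $G\ge\ell(R)$, and let $m\ge8(E+KG)$ be an integer. Suppose we are given a signal $g$ with $|g|\le1$, an integer $a\in[-R^{2-6\theta},0]$, and a sequence $s$ with $|s|\le2$ that vanishes for $t<0$, such that:
\begin{enumerate}
\item[(i)] $g$ is within $e^{-m/2}$ of a statistic of rate $p_1$, memory $R^2$ and norm $e^{3\eta m}$;
\item[(ii)] for some $h\in\{g_x,\ g_y,\ g_x-g_y\}$, we have $|h(a+t)-s(t)|\le e^{-m/2}$ for all $t\ge-2mR'$;
\item[(iii)] $|\wh s(\lambda)|\ge e^{-G}$ for some $\lambda\in\Sec(R)$.
\end{enumerate}
Put $p'=\max\{p+p_1,4p_1\}+16R^{-\theta}$. If $p'\le1$, then the pair is $(R',\,E+KG+50\eta m,\,p')$-separated.
\end{lemma}

\begin{proof}
We have $e^{\eta m}\ge R^{80}$. We use this without comment to absorb constants and small powers of $R$ and $m$.

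\medskip\noindent\emph{Step 1: windowed transforms.}
Let $v=\lfloor\eta R'\rfloor$, let $U$ have distribution $\kappa_{v,m}$, and define
\[
\psi(u)=e^{-\nu u}\Pr[U\ge-u]\qquad(u\in\Z).
\]
Thus $\psi(u)=e^{-\nu u}$ for $u\ge0$, and $\psi(u)=0$ for $u<-mR'$. Its Fourier transform is
\[
\Psi(\omega)=\sum_u\psi(u)e^{-i\omega u}=\frac{b_v(\nu+i\omega)^m}{1-e^{-\nu-i\omega}}.
\]
By~\eqref{eq:boxup},
\begin{equation}\label{eq:psi}
\|\psi\|_1=\Psi(0)\le e^{2\eta m},\qquad
|\Psi(\omega)|\le2R'e^{-m}\quad\text{for }\frac{15}{\eta R'}\le|\omega|\le\pi.
\end{equation}

Let $f$ be the separating statistic and $D=f_x-f_y$. With $w$ and $\kappa$ as in Lemma~\ref{lem:delay}, put $\wt f=\kappa*f$ and $\wt g=\kappa*g$. For $z\in\{x,y\}$ and $\xi\in\Omega$ define
\[
F_z(\xi)=\sum_u\psi(u)e^{-i\xi u}\wt f_z(u),\qquad
\Gamma_z(\xi)=\sum_u\psi(u-a)e^{-i\xi u}\wt g_z(u).
\]
These are bounded by $e^{2\eta m}$. Writing $\lambda=\nu+i\xi$, we have
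\[
F_x(\xi)-F_y(\xi)=b_w(-\lambda)^m\wh D(\lambda),
\]
and $|b_w(-\lambda)|^m\ge e^{-\eta m}$ by~\eqref{eq:boxlow}. Likewise, by (ii), one of $\Gamma_x$, $\Gamma_y$ and $\Gamma_x-\Gamma_y$ equals $e^{-i\xi a}b_w(-\lambda)^m\wh s(\lambda)$ up to an error of $e^{2\eta m-m/2}$.

Put $\gamma=e^{-KG/4-2\eta m}$. Lemma~\ref{lem:jensen}(b), applied to $s$, gives a set $\Omega_0\subseteq\Omega$, omitting measure less than $\eta/R$, on which
\begin{equation}\label{eq:carrierbig}
\max\{|\Gamma_x(\xi)|,|\Gamma_y(\xi)|\}\ge2\gamma.
\end{equation}
Lemma~\ref{lem:jensen}(a), applied to $D$, then gives a frequency $\xi^*\in\Omega_0$ with
\begin{equation}\label{eq:signalbig}
|F_x(\xi^*)-F_y(\xi^*)|\ge e^{-(1+3\eta)E-\eta m}\ge e^{-E-2\eta m}.
\end{equation}

\medskip\noindent\emph{Step 2: a product of low net frequency distinguishes the strings.}
A \emph{test} $\Phi_z$ is either $F_z(\xi^*)\overline{\Gamma_z(\xi^*)}$, or a product of two to four factors $\Gamma_z(\xi)$ or $\overline{\Gamma_z(\xi)}$ whose frequencies sum to at most $\nu$ in absolute value. A conjugated factor counts as having frequency $-\xi$. We claim that some test satisfies
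\begin{equation}\label{eq:test}
|\Phi_x-\Phi_y|\ge\beta:=e^{-E-KG-13\eta m}.
\end{equation}

Suppose not, and put $\tau=\beta/\gamma^4\le1/2$. The test $|\Gamma_z(\xi)|^2$ and~\eqref{eq:carrierbig} show that $|\Gamma_x(\xi)|\ge\gamma$ on $\Omega_0$. So the ratio $r(\xi)=\Gamma_y(\xi)/\Gamma_x(\xi)$ is defined there, and $\big||r(\xi)|-1\big|\le\tau$. Let $\varphi(\xi)\in\mathbb R/2\pi\Z$ be its argument. Any test made of factors $\Gamma$ at frequencies in $\Omega_0$ has $|\Phi_y/\Phi_x-1|\le\tau$. Hence the corresponding signed sum of values of $\varphi$ is within $2\tau$ of $0$.

Let $N=\lceil\Theta/\nu\rceil\le R$. For each $0\le k\le N$ choose $\xi_k$ so that both $\xi_k$ and $\xi_k+k\xi^*/N$ lie in $\Omega_0$. This is possible because $|\xi^*|\le\Theta$ and $2\eta/R<\Theta$. Put
\[
\alpha_k=\varphi(\xi_k+k\xi^*/N)-\varphi(\xi_k).
\]
Then $\alpha_0=0$. A four-factor test of net frequency $\xi^*/N$ shows that $\alpha_{k+1}$ is within $2\tau$ of $\alpha_k$. A three-factor test of net frequency $0$ shows that $\alpha_N$ is within $2\tau$ of $\varphi(\xi^*)$. Therefore $|r(\xi^*)-1|\le(2N+3)\tau$.

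The remaining test gives $|F_x(\xi^*)-F_y(\xi^*)\overline{r(\xi^*)}|<\beta/\gamma\le\tau$. Thus
\[
|F_x(\xi^*)-F_y(\xi^*)|<\tau+e^{2\eta m}(2N+3)\tau\le e^{3\eta m}\tau=e^{-E-2\eta m}.
\]
This contradicts~\eqref{eq:signalbig} and proves the claim.

\medskip\noindent\emph{Step 3: from the test to a Laplace transform.}
The test in~\eqref{eq:test} has the form
\[
\Phi_z=\prod_{j=1}^k\sum_{u_j}\psi(u_j-c_j)e^{-i\zeta_ju_j}h^{(j)}_z(u_j).
\]
Here $k\le4$, $c_j\in\{0,a\}$, $|\sum_j\zeta_j|\le\nu$, and each $h^{(j)}$ is $\wt f$, $\wt g$ or the conjugate of $\wt g$. Expand the product and write $u_j=t-d_j$, where $t=\max_ju_j$. For each delay vector $d$, let
\[
P_d(t)=\prod_jh_x^{(j)}(t-d_j)-\prod_jh_y^{(j)}(t-d_j).
\]
This vanishes for $t<0$ and is bounded by $2$, and
\[
\Phi_x-\Phi_y=\sum_d\sum_{t\ge0}P_d(t)\prod_j\psi(t-d_j-c_j)e^{-i\zeta_j(t-d_j)}.
\]

Let $H=mR^{2-6\theta}$. A nonzero term with some $d_j>H$ has $t>H-R^{2-6\theta}-mR'\ge mR'$. Its factor of delay $0$ is at most $e^{-\nu t}$. By~\eqref{eq:psi}, such terms total at most $16R'e^{6\eta m-m}\le e^{-m/2}$. This is negligible, since $\beta\ge e^{-m/8-13\eta m}$. At most $(H+1)^4\le e^{2\eta m}$ delay vectors remain, so for one of them the sum over $t$ has modulus at least $\beta e^{-3\eta m}$.

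Fix this $d$, and number the factors so that $d_1=0$. For $t\ge0$ we have $\psi(t-c_1)=e^{\nu c_1}e^{-\nu t}$, and $e^{\nu c_1}\le1$. Applying Fourier inversion to the other windows gives
\[
\beta e^{-3\eta m}\le\int_{[-\pi,\pi]^{k-1}}\Big|\wh{P_d}\Big(\nu+i\sum_j\zeta_j-i\sum_{j\ge2}\omega_j\Big)\Big|\prod_{j\ge2}|\Psi(\omega_j)|\,\frac{d\omega_j}{2\pi}.
\]
Here $|\wh{P_d}|\le4R'$. By~\eqref{eq:psi}, the region where some $|\omega_j|$ exceeds $15/(\eta R')$ contributes at most $e^{-m/2}$. Elsewhere the argument of $\wh{P_d}$ lies in $\Sec(R')$, since $1+45/\eta\le\Lambda$. Hence
\begin{equation}\label{eq:Pd}
|\wh{P_d}(\lambda')|\ge\beta e^{-10\eta m}\quad\text{for some }\lambda'\in\Sec(R').
\end{equation}

\medskip\noindent\emph{Step 4: the new statistic.}
By Lemma~\ref{lem:delay} and (i), each delayed factor $h^{(j)}(t-d_j)$ is within $2e^{-m/2}$ of a statistic of memory $R^2$ and norm $e^{4\eta m}$. Its rate is $p+4R^{-\theta}$ for $\wt f$, and $p_1+4R^{-\theta}$ for $\wt g$. By Lemma~\ref{lem:calc}(b), the product of these statistics has rate $p'$ and norm $e^{17\eta m}$.

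This product is within $16e^{-m/2}$ of the exact one. Using it changes the transform in~\eqref{eq:Pd} by at most $64R'e^{-m/2}$, which is less than half of the lower bound there. After dividing by $e^{17\eta m}$, we obtain a statistic of norm $1$ whose difference on $x$ and $y$ has transform at least $\beta e^{-28\eta m}\ge e^{-E-KG-50\eta m}$ at $\lambda'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:generic}}

Translate so that the first difference is at $0$. Let
\[
J_T=\Big\lceil\frac{\log\log T}{\log(1+\theta)}\Big\rceil,\qquad
R_0=\max\big\{R_*,\ (4\cdot20^{J_T}/p)^{1/\theta}\big\}.
\]
Then $R_0\le C(p^{-1}\log T)^C$.

For the first scale, put $\sigma=R_0^{-\theta}/2$ and $f_x(t)=\frac\sigma4\sum_{u\ge0}e^{-\sigma u}x_{t-u}$. By Lemma~\ref{lem:calc}(c), this is a statistic of rate $R_0^{-\theta}$, memory $R_0^2$ and norm $1$. Its difference $D=f_x-f_y$ satisfies
\[
\wh D(\lambda)=\frac{\sigma/4}{1-e^{-\sigma-\lambda}}\sum_{t\ge0}(x_t-y_t)e^{-\lambda t}.
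\]
By Theorem~\ref{thm:BE} with $\alpha=1/R_0$, the pair is $(R_0,CR_0,R_0^{-\theta})$-separated.

Now suppose that the pair is $(R,E,q)$-separated by $f$, where $R^{-\theta}\le q\le1/20$. We let $f$ serve as its own carrier. Apply Lemma~\ref{lem:carrier} with
\[
g=f,\qquad a=0,\qquad s=f_x-f_y,\qquad G=E,\qquad m=\lceil8(1+K)E\rceil.
\]
All three hypotheses hold, so the pair is $(R',CE,20q)$-separated.

Repeat this step until the scale is at least $T$, which takes at most $J_T$ steps. The final scale $R$ is at most $\max\{R_0,T^2\}$. The final rate is at most $20^{J_T}R_0^{-\theta}\le p$, and the final exponent is at most $C^{J_T+1}R_0\le C(p^{-1}\log T)^C$. Also $R^{-\theta}\le R_0^{-\theta}\le p/4$. \qed

\section{Proof of Theorem~\ref{thm:cheap}}

Put
\[
m=\lceil9(E+KG_0)\rceil,\qquad G=G_0+\eta m/K.
\]
Then $m\ge8(E+KG)$, and $m\le R^\theta/5$ by~\eqref{eq:side}. We construct a carrier for Lemma~\ref{lem:carrier}.

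\medskip\noindent\emph{The end of the periodic stretch.}
Let $d\le S$ be the period of the given interval. Let $a$ be the first position after that interval at which $z_a\ne z_{a-d}$ for some $z\in\{x,y\}$, and fix this $z$. Since $x_0\ne y_0$ and $x_{-d}=y_{-d}$, we have $a\in[-R^{2-6\theta},0]$.

Let $z^\circ$ agree with $z$ before position $a$ and continue with period $d$ from there on. Then $z^\circ$ has period $d$ on $[a-R^{1+2\theta},\infty)$, and $z,z^\circ$ first differ at $a$.

By Theorem~\ref{thm:generic}, the pair $z,z^\circ$ is $(Q,E_*,p_0)$-separated for a scale $Q$ with $S\le Q\le\sqrt R$ and $Q^{-\theta}\le p_0/4$. Let $f^\circ$ be the separating statistic, $D^\circ$ its difference sequence, and $\lambda\in\Sec(Q)$ a point where $|\wh{D^\circ}(\lambda)|\ge e^{-E_*}$. With $w=\lceil Q^{1-\theta}\rceil$ and $\kappa=\kappa_{w,m}$, define two signals by
\[
\chi(t)=\tfrac12\big((\kappa*f^\circ)(t)-(\kappa*f^\circ)(t-d)\big),\qquad g=|\chi|^2.
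\]
Both are bounded by $1$. Let $s(t)=g_z(a+t)$ for $t\ge0$, and $s(t)=0$ for $t<0$.

\medskip\noindent\emph{Hypothesis (i): the carrier can be estimated.}
By Lemma~\ref{lem:delay} at scale $Q$, the signal $\chi$ is within $e^{-(1-\eta)m}$ of a statistic of rate $2p_0$, memory $Q^2$ and norm $e^{\eta m}$. By Lemma~\ref{lem:calc}(b), $g$ is within $e^{-m/2}$ of a statistic of rate $p_1=4p_0$, memory $Q^2$ and norm $e^{3\eta m}$.

\medskip\noindent\emph{Hypothesis (ii): the carrier is silent before $a$.}
Let $t\ge a-2mR'$ and $0\le u\le mw$. Read $z^\circ$ backwards from $t-u$, and again from $t-u-d$. The two readings share their first $R^{1+2\theta}-3mR'-d$ bits at least. This number is at least $mR'\ge mQ^2$, because $5mR'\le R^{1+2\theta}$. The memory bound for $f^\circ$ therefore gives
\begin{equation}\label{eq:silent}
|\chi_{z^\circ}(t)|\le e^{-m}\qquad\text{for all }t\ge a-2mR'.
\end{equation}
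For $t<a$ we have $\chi_z(t)=\chi_{z^\circ}(t)$. So (ii) holds with $h=g_z$.

\medskip\noindent\emph{Hypothesis (iii): the carrier is large after $a$.}
We have $w|\lambda|\le4\Lambda Q^{-\theta}\le\eta/(2K)$, since $Q\ge R_*$. Also $|1-e^{-\lambda d}|\ge1/(2Q)$. By~\eqref{eq:boxlow},
\[
\Big|\sum_{t\ge0}(\chi_z-\chi_{z^\circ})(a+t)\,e^{-\lambda t}\Big|
=\tfrac12\,|b_w(-\lambda)|^m\,|1-e^{-\lambda d}|\,|\wh{D^\circ}(\lambda)|
\ge\delta:=\frac{e^{-E_*-\eta m/(2K)}}{4Q}.
\]
By~\eqref{eq:silent}, the terms $\chi_{z^\circ}$ contribute at most $2Qe^{-m}\le\delta/2$. The Cauchy--Schwarz inequality then gives
\[
\frac{\delta^2}4\le\Big(\sum_{t\ge0}|\chi_z(a+t)|e^{-t/Q}\Big)^2\le2Q\,\wh s(1/Q).
\]
Because $s$ is nonnegative, its transform can only increase when we pass from scale $Q$ to the larger scale $R$. Hence
\[
\wh s(1/R)\ge\wh s(1/Q)\ge\frac{e^{-2E_*-\eta m/K}}{128Q^3}\ge e^{-G},
\]
which is (iii).

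\medskip
Lemma~\ref{lem:carrier} now shows that $x,y$ are separated at scale $R'$. The rate is at most $p+4p_0+16R^{-\theta}\le p+8p_0$. The exponent is
\[
E+KG_0+51\eta m\le(1+510\eta)(E+KG_0)\le(1+\theta/2)(E+KG_0).
\]
This proves the theorem. \qed

\section{Conclusions}

By Theorem~\ref{thm:main}, strings that need superpolynomially many traces at constant $\rho$ must be dense in defects somewhere. They must contain a window of some length $L\ge\exp((\log n)^c)$ that cannot be cut into $L^{1/2-\eps}$ pieces of short period. We do not know whether $1/2$ is the right exponent here. It enters our proof only through the range of the delays in Lemma~\ref{lem:delay}.

Lemma~\ref{lem:carrier} accepts any carrier with a broad low-frequency spectrum. A construction of cheap carriers for arbitrary strings would therefore bear directly on the worst-case bound. It also remains open whether tame strings can be reconstructed in polynomial time.

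\end{document}
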